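# Genuine multipartite entanglement of the frustrated Bose–Hubbard chain in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genuine multipartite entanglement is set by the least entangled of exponentially many bipartitions, so it is hard to extrapolate from small systems. We study it analytically for the Bose–Hubbard chain with nearest-neighbor ($t_1$) and frustrated next-nearest-neighbor ($t_2$) hopping. For every finite repulsion $U>0$ and every filling, we prove that all ground states on $M$ sites have generalized geometric measure at least $c\min(1,t_1^2M/t_2^2)$. The constant $c>0$ is independent of $M$ and uniform for bounded $t_1/t_2$. The measure therefore stays positive in the thermodynamic limit for all $t_1\neq0$, and it is discontinuous at $t_1=0$. In particular, the even–odd factorization reported for short chains with dominant $t_2$ is a finite-size effect. We also show that only polynomially many bipartitions can be optimal. The proofs require neither a spectral gap nor a sign structure of the ground state.

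## I. Introduction

A pure state has genuine multipartite entanglement (GME) if it is not a product across any bipartition of its sites. The generalized geometric measure (GGM) quantifies this property and has been used to probe phase transitions in frustrated magnets [1,2]. Its evaluation involves all $2^{M-1}-1$ bipartitions of $M$ sites, and the optimal one can change as the system grows.

Singha Roy, Carl, and Hauke [3] computed the GGM of the frustrated Bose–Hubbard chain at half filling. They mapped the parameter plane for $M=16$ and went up to $M=28$ at one hopping ratio. When next-nearest-neighbor (NNN) hopping dominates over nearest-neighbor (NN) hopping, they found that the optimal bipartition separates even from odd sites. They concluded that the state approximately factorizes there and loses its GME. At small $U$, their data did not show convergence to a nonzero value.

Other approaches leave the long-chain behavior of this model undecided. The infinite-size tensor-network method of Ref. [4] infers the optimal bipartition from small systems. A rigorous reduction of the number of bipartitions is known for Haar-random states [5], where ground states of local Hamiltonians are listed as a future direction. Energy witnesses [6–8] need a lower bound on the energy of separable states, which for GME must hold for every bipartition. Particle-number fluctuations are known to imply entanglement [9,10], but again they must be controlled for every subset of sites.

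In this work, we obtain such control and prove that the GGM obeys

$$
\mathcal G\ \ge\ c\,\min\big(1,\;t_1^2M/t_2^2\big)
\tag{1}
$$

for all $0<U<\infty$ and all fillings. We know of no earlier size-independent bound for this model. The main new ingredient is a many-body unique continuation argument, which shows that the modes entering the hopping across a cut cannot be empty. Part of the proof uses compactness, so we do not obtain a numerical value for $c$.

Section II defines the model and discusses the limits in which GME is lost. Section III gives bounds on local populations and on the energy cost of a cut. Section IV turns them into entanglement bounds, and Sec. V concludes. The appendices contain the remaining proofs.

## II. Model

We consider an open chain of $M$ sites with

$$
H=T+V,\qquad T=\sum_{x,y}h_{xy}b_x^\dagger b_y,\qquad V=\frac U2\sum_xn_x(n_x-1).
\tag{2}
$$

Here $h_{xy}=-t_1$ for $|x-y|=1$, $h_{xy}=-t_2$ for $|x-y|=2$, and $h_{xy}=0$ otherwise. We set $|t_2|=1$. The frustrated case is $t_2=-1$, but both signs are allowed. There are $N=\lfloor\rho M\rfloor$ particles, and $\Psi$ is any normalized ground state, with energy $E$.

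We fix $0<U<\infty$, $\rho>0$, and an arbitrary bound $\bar t$ on $|t_1|$. The positive constants $c,C,M_0$ depend only on $U,\rho,\bar t$ and may change from line to line. We always assume $M\ge M_0$.

For a bipartition $A:B$ into nonempty sets, let $\lambda_{A:B}$ be the largest Schmidt coefficient of $\Psi$. The GGM is [1]

$$
\mathcal G=1-\max_{A:B}\lambda_{A:B}^2 .
\tag{3}
$$

If the bipartition cuts $k_1$ NN bonds and $k_2$ NNN bonds, we give it the weight

$$
w=t_1^2k_1+k_2 .
\tag{4}
$$

We separate the hopping across the cut by writing

$$
H=H_0-X,\qquad X=R+R^\dagger,\qquad R=-\sum_{x\in A,\,y\in B}h_{xy}b_x^\dagger b_y .
\tag{5}
$$

The operator $H_0$ conserves the particle number $N_A$ in $A$, and $R$ raises it by one. The following limits show that the hypotheses of Eq. (1) are needed.

### A. Free bosons, $U=0$

Let $\mathcal E_{\min}$ be the minimum of $\mathcal E_q=-2t_1\cos q-2t_2\cos2q$. By the Fejér–Riesz theorem, $\mathcal E_q-\mathcal E_{\min}=|\mu_0+\mu_1e^{iq}+\mu_2e^{2iq}|^2$, with $\mu_0\mu_2\ne0$. Hence

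$$
T-\mathcal E_{\min}N=\sum_{x\in\mathbb Z}O_x^\dagger O_x,\qquad O_x=\mu_0b_x+\mu_1b_{x+1}+\mu_2b_{x+2},
\tag{6}
$$

where $b_y=0$ outside the chain. The term $x=-1$ equals $|\mu_2|^2n_1$. At $U=0$, a plane wave with a sine envelope gives $E-\mathcal E_{\min}N=O(N/M^2)$. The first site thus empties, and $\mathcal G\le\langle n_1\rangle=O(1/M)$.

### B. Hard-core bosons and decoupled sublattices

For $U=\infty$, $t_2=-1$, $|t_1|=2$, and half filling, a Majumdar–Ghosh product of dimers is a ground state [3,11]. For $t_1=0$ and any $U$, there is a ground state that is a product between even and odd sites. Both states have $\mathcal G=0$.

## III. Results

We first need a bound on the local occupations. It is proved in Appendix A; related concentration bounds appear in Ref. [12].

**Lemma 1.** *Replace $h$ by any Hermitian matrix with absolute row sums at most $\tau$. Every ground state with $N\le\rho M$ satisfies $\langle(n_x+1)^m\rangle\le C_m$ for all $x$ and $m$, where $C_m$ depends only on $m,\tau,U,\rho$.*

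We also use the following estimate, valid for any state $\chi$:

$$
\big|\langle[X,[H,X]]\rangle_\chi\big|\le Cw\max_{x,y}\big(\|b_x\chi\|^2+\|b_xb_y\chi\|^2\big).
\tag{7}
$$

Indeed, only pairs of cut bonds within a bounded distance contribute. Each pair gives a bounded number of normal-ordered one- and two-body terms, multiplied by the two amplitudes $t,t'$, and $|tt'|\le(t^2+t'^2)/2$. The estimate also holds if $R$ is multiplied by a phase or bonds are deleted, with $w$ the weight of the bonds kept in $X$.

### A. Population of local modes

For a real vector $g$, write $b(g)=\sum_yg_yb_y$. For each site $x$, choose any set $S_x$ of its neighbors, and let $e_y$ be the unit vector at $y$. Define

$$
g_x=\sum_{y\in S_x}h_{xy}e_y,\qquad Q=\sum_xb(g_x)^\dagger b(g_x).
\tag{8}
$$

**Proposition 1.** *For all choices of the sets $S_x$ and every normalized $N$-particle state $\chi$,*

$$
\langle Q\rangle_\chi\ge c\sum_x\|g_x\|^2-C\big(\langle H\rangle_\chi-E\big).
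\tag{9}
$$

With frustrated hopping, destructive interference could in principle leave a mode $g_x$ empty. Appendix B shows that, for $U>0$, one empty mode would force the density of the infinite chain to vanish.

### B. Energy cost of a cut

Let $E(H_0)$ be the lowest $N$-particle energy of $H_0$, and set $\Delta=E(H_0)-E$.

**Proposition 2.** *Every bipartition satisfies $\Delta\ge cw$.*

*Proof.* We divide the chain into intervals and show that the cut bonds inside each interval lower the energy by more than the division costs.

Take $w_0\ge\bar t^{\,2}+1$. The constants below do not depend on $w_0$. Moving from left to right, close an interval $I_j$ as soon as the cut bonds inside it have weight $w_j\ge w_0$. Then $w_j\le2w_0$ for all intervals, and there are at most $w/w_0$ boundaries between them. Hence $w':=\sum_jw_j\ge w(1-C/w_0)$.

Let $H'$ be $H_0$ with the bonds between different intervals deleted, and set $\Delta'=E(H')-E$. Using a ground state of $H_0$ as a trial state for $H'$, Lemma 1 gives

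$$
\Delta'\le\Delta+Cw/w_0 .
\tag{10}
$$

Choose a ground state $\phi$ of $H'$ that is a product over the sets $I_j\cap A$ and $I_j\cap B$, with a definite particle number in each. Then $\langle H\rangle_\phi=E(H')$. For $x\in I_j\cap A$, let $S_x$ be the neighbors of $x$ in $I_j\cap B$; for $x\in B$, let $S_x$ be empty. Put

$$
s_j=\sum_{x\in I_j\cap A}\|b(g_x)\phi\|^2 .
$$

Lemma 1 and Proposition 1 give

$$
s_j\le Cw_j,\qquad \sum_js_j\ge cw'-C\Delta' .
\tag{11}
$$

Let $X_j=R_j+R_j^\dagger$ be the part of $X$ inside $I_j$, and let $\sigma_j=\|X_j\phi\|$. The vectors $R_j\phi$ and $R_j^\dagger\phi$ are orthogonal. Since $\phi$ is a product state,

$$
\sigma_j^2\ge\|R_j\phi\|^2=s_j+\sum_{x,y\in I_j\cap A}\langle b_y^\dagger b_x\rangle_\phi\,\langle b(g_x)^\dagger b(g_y)\rangle_\phi\ge s_j .
$$

The last step holds because the double sum is the trace of a product of two positive semidefinite matrices. Equation (7) and Lemma 1 also give

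$$
\langle X_j(H'-E(H'))X_j\rangle_\phi=\tfrac12\langle[X_j,[H',X_j]]\rangle_\phi\le Cw_j .
$$

For $s_j>0$, consider the trial state $\phi+\theta X_j\phi/\sigma_j$. Odd powers of $X_j$ have zero expectation in $\phi$. The normalized expectation of $H'-X_j-E(H')$ is therefore at most

$$
\frac{-2\theta\sigma_j+C\theta^2w_j/\sigma_j^2}{1+\theta^2}.
$$

Take $\theta=c\,s_j^{3/2}/(w_j\sqrt{w_0})$ with $c$ small. Then $\theta\le1$ and $C\theta w_j\le\sigma_j^3$. The energy is lowered by at least $\theta\sigma_j/2\ge cs_j^2/(w_j\sqrt{w_0})$.

We make this change in all such intervals at once. Each interval keeps a definite particle number, so the bonds between intervals contribute nothing to $\langle H\rangle$. By the Cauchy–Schwarz inequality,

$$
\Delta'\ge\frac c{\sqrt{w_0}}\sum_{j:\,s_j>0}\frac{s_j^2}{w_j}\ge\frac{c\,(\sum_js_j)^2}{w'\sqrt{w_0}} .
$$

By Eq. (11), either $\Delta'\ge cw'$ or $\sum_js_j\ge cw'$. In both cases $\Delta'\ge cw'/\sqrt{w_0}$. Equation (10) then yields

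$$
\Delta\ge w\Big[\frac{c}{\sqrt{w_0}}\Big(1-\frac C{w_0}\Big)-\frac C{w_0}\Big],
$$

and the bracket is positive for a sufficiently large fixed $w_0$. ∎

## IV. Entanglement properties

### A. Bipartite entanglement

Let $p=\max_n\operatorname{Prob}_\Psi(N_A=n)$. The reduced state of $A$ is block diagonal in $N_A$, so $\lambda_{A:B}^2\le p$.

**Theorem 1.** *For every ground state and every bipartition with $w>0$,*

$$
\lambda_{A:B}^2\le p\le\min\Big\{1-c\min(1,w),\ \frac C{\sqrt w}\Big\}.
\tag{12}
$$

*Proof.* We use a localization argument of Agmon type [13], with the hopping across the cut as the coordinate. Define

$$
X_\alpha=e^{i\alpha N_A}Xe^{-i\alpha N_A}=e^{i\alpha}R+e^{-i\alpha}R^\dagger,\qquad K=H_0-E .
$$

Then $K\ge\Delta$. Conjugating $H-E\ge0$ by $e^{i\alpha N_A}$ shows that $K\ge X_\alpha$ for all $\alpha$.

*Step 1: smooth functions of $X_\alpha$ cost little energy.* We have $e^{-isX_\alpha}b_xe^{isX_\alpha}=\sum_y(e^{is\xi})_{xy}b_y$, where $\xi$ is Hermitian, has range two, and has bounded row sums. The entries of $e^{is\xi}$ have modulus at most one. By the Taylor series, the moduli of those with $|x-y|>C(1+|s|)$ sum to at most one in each row. The absolute row sums are therefore at most $C(1+|s|)$.

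The function $s\mapsto\|(H-E)^{1/2}e^{isX_\alpha}\Psi\|^2$ and its derivative vanish at $s=0$. By Eq. (7) and Lemma 1, its second derivative is at most $Cw(1+|s|)^4$. Thus

$$
\|(H-E)^{1/2}e^{isX_\alpha}\Psi\|\le C\sqrt w\,|s|(1+|s|)^2 .
$$

Let $F$ be smooth with $F'$ compactly supported. Then $F(x)=F(0)+\int\psi(s)\frac{e^{isx}-1}{is}\,ds$ for a Schwartz function $\psi$. The triangle inequality gives, for $\Lambda\ge1$,

$$
\|(H-E)^{1/2}F(X_\alpha/\Lambda)\Psi\|^2\le C_F\,w/\Lambda^2 .
\tag{13}
$$

*Step 2: a bound on the distribution of $X_\alpha$.* For $|\alpha|<\pi/2$, write $X=\cos\alpha\,X_\alpha+\sin\alpha\,X_{\alpha-\pi/2}$. Using $K\ge\pm X_{\alpha-\pi/2}$ and $1-|\sin\alpha|\ge\frac12\cos^2\alpha$, we get

$$
H-E\ge\cos\alpha\,(\Delta_\alpha-X_\alpha),\qquad\Delta_\alpha=\tfrac12\Delta\cos\alpha .
$$

Fix a smooth $F$ with $0\le F\le1$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\nu_\alpha$ be the distribution of $X_\alpha$ in $\Psi$. Equation (13) implies

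$$
\cos\alpha\int F(x/\Lambda)^2(\Delta_\alpha-x)\,d\nu_\alpha(x)\le Cw/\Lambda^2 .
\tag{14}
$$

*Step 3: the bound $p\le C/\sqrt w$.* We may assume that $w$ is large. If $\Delta_\alpha\ge1$, take $\Lambda=\Delta_\alpha$ in Eq. (14). The integrand is then nonnegative, and Proposition 2 gives

$$
\nu_\alpha(x\le0)\le\frac{C}{w^2\cos^4\alpha}.
$$

For $w^{-1/2}\le\theta\le\pi$, put $\alpha=(\pi-\theta)/2$. Then $\cos\alpha\ge\theta/\pi$, so $\Delta_\alpha\ge c\sqrt w\ge1$. In the state $e^{-i\theta N_A}\Psi$, the operator $X_\alpha$ is distributed as $X_{\alpha+\theta}=-X_{-\alpha}$ is in $\Psi$. Splitting the overlap according to the sign of $X_\alpha$ gives

$$
|\langle\Psi|e^{-i\theta N_A}|\Psi\rangle|\le\nu_\alpha(x\le0)^{1/2}+\nu_{-\alpha}(x\le0)^{1/2}\le\frac C{w\theta^2}.
$$

By Fourier inversion,

$$
p\le\frac1\pi\int_0^\pi|\langle\Psi|e^{-i\theta N_A}|\Psi\rangle|\,d\theta\le\frac C{\sqrt w}.
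$$

*Step 4: the bound $\bar p:=1-p\ge c\min(1,w)$.* Split $\Psi$ according to the parity of $N_A$. One of the two components has squared norm at most $\bar p$. An odd function $v$ of $X$ reverses this parity, so

$$
|\langle v(X)\rangle|\le2\sqrt{\bar p}\,\|v(X)\Psi\| .
\tag{15}
$$

The choice $v=\operatorname{sgn}$ gives $\nu_0(x\le0)\ge\frac12-\sqrt{\bar p}$.

By Proposition 2, we can fix a constant $\Lambda\ge1$ for which the right side of Eq. (14) is at most $\Delta/8$. Let $G$ be even, smooth, and compactly supported, with $0\le G\le1$ and $G=1$ on $[-\Lambda,\Lambda]$. Set $\chi=G(X)\Psi$, $\chi'=X\chi$, and $\zeta=\|\chi'\|^2$. We have the pointwise inequality

$$
F(x/\Lambda)^2\big(\tfrac\Delta2-x\big)\ge\tfrac\Delta2\,\mathbf 1_{x\le0}-x\,\mathbf 1_{|x|\le\Lambda}.
$$

Inserting it in Eq. (14) with $\alpha=0$ and using Eq. (15), we obtain

$$
\Delta\big(\tfrac18-\tfrac12\sqrt{\bar p}\big)\le2\sqrt{\bar p\,\zeta}.
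\tag{16}
$$

It remains to bound $\zeta$. By Eq. (13), the expectations of $H-E$ in $\chi$ and $\chi'$ are at most $Cw$. We now use $K=(H-E)+X$ and apply Eq. (15) to $xG^2$ and $x^3G^2$. This shows that $\langle\chi|K|\chi\rangle$ and $\langle\chi'|K|\chi'\rangle$ are at most $Cw+C\sqrt{\bar p\zeta}$. The Cauchy–Schwarz inequality for the positive operators $K$ and $H-E$ gives

$$
\zeta=\langle\chi'|K|\chi\rangle-\langle\chi'|H-E|\chi\rangle\le Cw+C\sqrt{\bar p\zeta},
$$

so $\zeta\le C(w+\bar p)$. If $\bar p\le1/64$, Eq. (16) and Proposition 2 give $w^2\le C\bar p(w+\bar p)$, and hence $\bar p\ge cw$. ∎

### B. Genuine multipartite entanglement

We can now optimize over all bipartitions.

**Theorem 2.** *For $0<U<\infty$, $\rho>0$, $0<|t_1|\le\bar t$, and $M\ge M_0$, every ground state has the following properties.*

1. *$\mathcal G\ge c\min(1,t_1^2M)$.*
2. *The even–odd bipartition satisfies $\lambda^2_{\rm even:odd}\le C/(|t_1|\sqrt M)$.*
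3. *Every optimal bipartition in Eq. (3) has $w\le C$. It consists of at most $1+C/t_1^2$ contiguous blocks, and the number of bipartitions with $w\le C$ is polynomial in $M$.*

*Proof.* The only bipartition with $k_2=0$ is the even–odd one, for which $w=t_1^2(M-1)$. All others have $w\ge1$. Theorem 1 gives statements 1 and 2.

The reduced state of one site is diagonal in its occupation, and by Lemma 1 some occupation has probability at least $c$. An optimal bipartition therefore has $c\le\lambda_{A:B}^2\le C/\sqrt w$, which bounds $w$. The number of blocks is $k_1+1$. Finally, a bipartition is determined by its $k_2\le C$ cut NNN bonds and by the assignment of sites 1 and 2. ∎

Since $c$ does not depend on $t_1$, we obtain

$$
\liminf_{t_1\to0,\ t_1\neq0}\ \liminf_{M\to\infty}\ \mathcal G\ \ge\ c>0,
\tag{17}
$$

whereas at $t_1=0$ there is a ground state with $\mathcal G=0$ for every $M$.

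This changes the interpretation of the region $|t_1|<|t_2|$ in Ref. [3]. In a short chain the even–odd cut can be optimal because its weight is small. That weight grows with $M$, and the overlap with every even–odd product state tends to zero, in analogy with Anderson's orthogonality catastrophe [14]. Once $M$ exceeds a constant times $t_2^2/t_1^2$, the optimal bipartition must cut an NNN bond.

Theorem 2 also shows that the GGM has a positive lower limit at arbitrarily small $U>0$. The same holds at the dimer ratio $|t_1|=2|t_2|$ for every finite $U$.

## V. Conclusion

We have shown that GME survives the thermodynamic limit of the frustrated Bose–Hubbard chain whenever the repulsion is positive and finite and the two sublattices are coupled. The result holds at every filling and for all ground states, whichever order dominates. The entanglement across each cut is already visible in the distribution of the particle number on one side.

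The constants are not explicit and may be small, so our bounds are consistent with the low values computed for short chains [3]. The proof does not cover $U=\infty$, where we leave open whether the decoupled and dimer points are the only zeros of the limiting GGM. It would also be interesting to know whether $\lambda_{A:B}^2$ decays exponentially in $w$.

## Appendix A: Occupations and addition energies

Let $E(n)$ be the ground-state energy with $n$ particles. In an $(n+1)$-particle ground state,

$$
(n+1)E(n)\le\sum_x\langle b_x^\dagger Hb_x\rangle=n\langle T\rangle+(n-1)\langle V\rangle\le nE(n+1).
$$

Thus $E(n)/n$ is nondecreasing for any hopping matrix, and

$$
E(n+1)-E(n)\ge E(n)/n .
\tag{A1}
$$

*Proof of Lemma 1.* For $n\le\rho M$, an evenly filled Fock state gives $E(n)\le CM$. In an $n$-particle ground state,

$$
(n+M)[E(n+1)-E(n)]\le\sum_x\langle b_x[H,b_x^\dagger]\rangle=\operatorname{Tr}h+2E(n)-\langle T\rangle+2Un\le CM .
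$$

The addition energies are therefore bounded above by $C$. Using $b_x^m\Psi$ as a trial state with $N-m$ particles gives $\langle b_x^{\dagger m}[b_x^m,H]\rangle\le Cm\|b_x^m\Psi\|^2$. The commutator is

$$
[b_x^m,H]=m\,b_x^{m-1}\sum_yh_{xy}b_y+U\Big[mn_x+\frac{m(m-1)}2\Big]b_x^m .
$$

With $\mathcal M_m=\max_x\langle(n_x+1)^m\rangle$, Hölder's inequality yields

$$
U\|b_x^{m+1}\Psi\|^2\le C\|b_x^m\Psi\|^2+\tau\|b_x^m\Psi\|\max_y\|b_x^{m-1}b_y\Psi\|\le C\mathcal M_m .
$$

Hence $\mathcal M_{m+1}\le C_m'\mathcal M_m$ for $m\ge1$. The inequality $\mathcal M_1^2\le\mathcal M_2\le C_1'\mathcal M_1$ bounds $\mathcal M_1$, and induction finishes the proof. ∎

**Lemma 2.** *For each fixed $t_1$ there is $\eta>0$ such that $E(N)/N\ge\mathcal E_{\min}+\eta$ for all large $M$.*

*Proof.* Divide the chain into at most $\rho M/5+1$ blocks of length at most $\lceil5/\rho\rceil$. For a block $I$, let $H_I$ be the sum of the interaction in $I$ and the terms of Eq. (6) whose three sites lie in $I$.

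A zero-energy state of $H_I$ is annihilated by these $O_x$ and by every $b_y^2$ in the block. Modulo the $O_x$, each $b_y$ is a linear combination of the annihilators on the first two sites. Every cubic monomial in two variables contains a square, so no three-particle state has zero energy.

By Eq. (A1), $H_I\ge\eta_0(N_I-2)$ for some $\eta_0>0$. Summing over blocks gives $E(N)-\mathcal E_{\min}N\ge\eta_0(N-2\rho M/5-2)$, which exceeds $\eta_0N/2$ for large $M$. ∎

## Appendix B: Proof of Proposition 1

It suffices to find constants $\epsilon,c,M_0>0$ such that every ground state $\Psi'$ of $H+\epsilon Q$ satisfies $\|b(g_x)\Psi'\|^2\ge c\|g_x\|^2$ for all $x$. Indeed, $\langle H\rangle_{\Psi'}\ge E$ then implies $H+\epsilon Q\ge E+c\epsilon\sum_x\|g_x\|^2$, which is Eq. (9).

Suppose there are no such constants. Then there is a sequence of counterexamples with $M\to\infty$, $\epsilon\to0$, and $\|b(g_x)\Psi'\|/\|g_x\|\to0$. The data $t_1$, $Q$, and $x$ may vary along it.

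### 1. The limiting state

Put $x$ at the origin. After passing to a subsequence and possibly reflecting the chain, we may assume the following:

- $t_1$ converges and $S_0$ is constant.
- $g_0/\|g_0\|$ converges to a vector $f$.
- The chains converge to $\mathbb Z$ or to a half-line extending to the right.

From now on $t_1$, $h$, and $H$ refer to the limit. If $t_1\ne0$, then $f$ is proportional to $\sum_{y\in S_0}h_{0y}e_y$. If $t_1=0$, then $f$ is constant on its support, which is a subset of $\{\pm1\}$ or of $\{\pm2\}$. In that case we work only on the sublattice containing this support.

Lemma 1 holds uniformly along the sequence. Along a further subsequence, the reduced density matrices of all finite sets converge in trace norm, and the expectations of all polynomials in $b_y,b_y^\dagger$ converge. Call the limit $\omega$. Its reduced density matrices commute with the local particle number.

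Let $\mathcal I$ be the set of polynomials $Z$ with $\omega(Z^\dagger Z)=0$. It contains $b(f)$. By the Cauchy–Schwarz inequality it is a left ideal, so it is closed under commutators of its elements.

The set $\mathcal I$ is also closed under $DZ:=[Z,H]$. To see this, note that the eigenvector $\Psi'$ of the finite-chain Hamiltonian $\tilde H=H+\epsilon Q$ satisfies

$$
\|[Z,\tilde H]\Psi'\|^2\le\|Z\Psi'\|\,\|[[Z,\tilde H],\tilde H]\Psi'\| .
$$

The last factor is bounded by Lemma 1, and the coefficients of $[Z,\tilde H]$ converge to those of $DZ$.

Finally, we apply Eq. (A1) to $\tilde H$, and use $Q\ge0$, Lemma 2, and the uniform continuity of $E(N)/N$ in $t_1$. For every real, finitely supported $\varphi$, this gives

$$
\omega\big(b(\varphi)[H,b(\varphi)^\dagger]\big)\ge(\mathcal E_{\min}+\eta)\,\omega\big(b(\varphi)b(\varphi)^\dagger\big).
\tag{B1}
$$

### 2. A family of operators in $\mathcal I$

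Let $d(x)$ be the graph distance from $x$ to the support of $f$, along bonds with nonzero hopping. Define the layers $L_a=\{x:d(x)=a\}$ and the windows $\Omega_k=L_0\cup\dots\cup L_k$.

Give $b_x$ the bidegree $(d(x),d(x)^2)$ and $b_x^\dagger$ the opposite bidegree. We order bidegrees lexicographically and call the first entry the degree. Then $D=D_++D_0+D_-$, where the three derivations change the degree by $+1$, $0$, and $-1$. The derivation $D_+$ moves an annihilator one layer outward or a creator one layer inward. The interaction belongs to $D_0$.

The operators $Y_a=D^ab(f)$ belong to $\mathcal I$. The part of $Y_a$ with the highest degree is

$$
P_a=D_+^ab(f)=\sum_{x\in L_a}\gamma_xb_x .
$$

By induction, $Y_{a+1}-P_{a+1}$ is supported in $\Omega_a$.

No $\gamma_x$ vanishes. It is a sum over shortest paths from the support of $f$ to $x$. For $t_1\neq0$, each term is a common factor times $t_1^it_2^{a+1-i}$ with $i\equiv x\pmod2$, so all terms have the same sign. For $t_1=0$, all terms are equal.

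The highest-degree part of $Y_{a+1}-P_{a+1}$ is $\sum_{e=0}^aD_+^{a-e}D_0P_e$, which has degree $a$. It consists of terms linear in the annihilators of $L_a$, together with

$$
U\sum_{e=0}^a\sum_{x\in L_e}\gamma_x\,D_+^{a-e}\big(b_x^\dagger b_x^2\big).
$$

Each monomial $b_x^\dagger b_yb_z$ in this expression has $d(y),d(z)\ge d(x)$ and $d(y)+d(z)-d(x)=a$. The second entry of its bidegree is

$$
d(y)^2+d(z)^2-d(x)^2=a^2-2\,[d(y)-d(x)]\,[d(z)-d(x)]\le a^2 .
$$

Equality holds exactly when all the derivations $D_+$ act on the same annihilator. Therefore $Y_{a+1}-P_{a+1}$ has bidegree at most $(a,a^2)$. Apart from the linear terms, its part of that bidegree is

$$
U\sum_{x\in\Omega_a}(2-\delta_{d(x),a})\,\gamma_x\,b_x^\dagger b_x\,D_+^{a-d(x)}b_x .
\tag{B2}
$$

For $a_1\le\dots\le a_m\le a$, define recursively

$$
Z_{a_1}=Y_{a_1},\qquad Z_{a_1\dots a_ma}=U^{-1}[Z_{a_1\dots a_m},Y_{a+1}].
$$

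These operators belong to $\mathcal I$. Inductively, $Z_{a_1\dots a_m}$ is supported in $\Omega_{a_m}$ and hence commutes with $P_{a+1}$, so $Z_{a_1\dots a_ma}$ is supported in $\Omega_a$.

By Eq. (B2), $Z_{a_1\dots a_m}$ equals a polynomial $P_{a_1\dots a_m}$ in annihilators alone, plus terms of lower bidegree. These polynomials obey

$$
P_{a_1\dots a_ma}=\sum_x(2-\delta_{d(x),a})\big(\gamma_xD_+^{a-d(x)}b_x\big)\,b_x\frac{\partial P_{a_1\dots a_m}}{\partial b_x}.
\tag{B3}
$$

Each monomial of $P_{a_1\dots a_m}$ has one variable from each of $L_{a_1},\dots,L_{a_m}$.

### 3. The limiting density vanishes

Take an eigenvector $\Phi$ of the reduced density matrix of $\Omega_k$, with nonzero eigenvalue and definite particle number. It is annihilated by every $Z_{a_1\dots a_m}$ with $a_m\le k$.

Decompose $\Phi$ according to the values of $\big(\sum_xd(x)n_x,\ \sum_xd(x)^2n_x\big)$, and let $\Phi_0$ be its lexicographically lowest nonzero component. A homogeneous operator lowers these values by its bidegree. The lowest component of the equation $Z_{a_1\dots a_m}\Phi=0$ is therefore

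$$
P_{a_1\dots a_m}\Phi_0=0 .
$$

Hence $\Phi_0$ is annihilated by the whole ideal $\mathcal J$ that these polynomials generate in the commuting variables $b_x$.

We use the following consequence of Newton's identities. If the power sums $\sum_{j=1}^sv_j^m$ lie in an ideal for $m=1,\dots,s$, then so do the elementary symmetric polynomials in the $v_j$. Each $v_j$ is a root of $\prod_i(z-v_i)$, so each $v_j^s$ lies in the ideal as well.

*Single layers.* When all $m$ indices equal $a$, Eq. (B3) gives $P_{a\dots a}=(m-1)!\sum_{x\in L_a}(\gamma_xb_x)^m$. Since $\gamma_x\neq0$, we get $b_x^{|L_a|}\in\mathcal J$ for all $x\in L_a$. The layers have bounded size, so $\Phi_0$ has a bounded number of particles in each layer.

*Blocks of distant layers.* Let $r$ be the rightmost site in the support of $f$, and first assume $t_1\neq0$. For large $a$, the layer $L_a$ consists of the sites $r+2a-1$ and $r+2a$, together with an analogous pair on the left if the chain is $\mathbb Z$. On the right,

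$$
D_+b_{r+2a}=-t_2b_{r+2a+2}-t_1b_{r+2a+1},\qquad D_+b_{r+2a-1}=-t_2b_{r+2a+1}.
$$

It follows that, for some constant $\beta$,

$$
\gamma_{r+2a}=f_r(-t_2)^a,\qquad\gamma_{r+2a-1}=(\beta+af_rt_1/t_2)(-t_2)^a .
$$

The left side is analogous. Label the $s\le4$ sites of each distant layer by $j$, in the same way for all layers, and write $u_{a,j}=\gamma_xb_x$. For fixed $n$, the formulas above give

$$
\gamma_xD_+^nb_x=u_{a+n,j}+\sum_{j'}O(1/a)\,u_{a+n,j'} .
\tag{B4}
$$

For $t_1=0$, there is one site per side, and Eq. (B4) holds with no error term.

Fix $\ell$ and consider a block of $\ell$ consecutive layers that recedes to infinity. For indices in this block, Eqs. (B3) and (B4) show that $P_{a_1\dots a_m}$ converges coefficientwise, in the variables $u$, to a positive multiple of

$$
\sum_{j=1}^su_{a_1,j}\cdots u_{a_m,j}.
$$

The ideal generated by these limits with $m\le4$ contains the first $s$ power sums of $v_j=\sum_az_au_{a,j}$, for all numbers $z_a$. It therefore contains $v_j^s$. Comparing coefficients of the $z_a$, it contains every product $u_{a_1,j}\cdots u_{a_s,j}$. Among any 13 variables, at least $s$ share a label $j$, so this ideal contains all monomials with 13 factors from the block.

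The last statement says that a linear map between fixed finite-dimensional spaces is surjective: it sends a choice of polynomial multipliers to the corresponding combination of generators. Surjectivity is an open condition. The statement thus also holds for the exact polynomials $P_{a_1\dots a_m}$ once the block lies beyond a distance independent of $k$. The vector $\Phi_0$ has at most 12 particles in each such block.

Together with the single-layer bound, this shows that $\Phi_0$ has at most $C_\ell+12k/\ell$ particles, with $C_\ell$ independent of $k$ and $\Phi$. The vector $\Phi$ has the same particle number as $\Phi_0$. Since $\ell$ is arbitrary,

$$
\omega(N_{\Omega_k})=o(k).
\tag{B5}
$$

### 4. Contradiction

Choose a real, finitely supported unit vector $\varphi$ with $\langle\varphi,h\varphi\rangle<\mathcal E_{\min}+\eta$. If $t_1=0$, choose it on the sublattice of $f$, which has the same band minimum. By Eq. (B5), we can translate $\varphi$ to the right along a sequence for which the expected number of particles on its support tends to zero.

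After normal ordering, $b(\varphi)[H,b(\varphi)^\dagger]$ equals $\langle\varphi,h\varphi\rangle$ plus terms containing an annihilator on that support. The expectations of these terms tend to zero by Lemma 1 and the Cauchy–Schwarz inequality. Likewise, $\omega(b(\varphi)b(\varphi)^\dagger)\to1$. Equation (B1) then gives $\langle\varphi,h\varphi\rangle\ge\mathcal E_{\min}+\eta$, a contradiction. ∎
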